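# Coadjoint orbits are affine bundles: a proof by translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a connected normal subgroup of a real or complex Lie group $G$. Mykytyuk proved that every coadjoint orbit of $G$ is a bundle of isotropic affine subspaces over a bundle of reduced-group orbits, and he described the groups acting on the fibres. We deduce the whole theorem, in about a page, from one observation: the stabilizer $N_\nu$ of $\nu\in\mathfrak n^*$ acts *by translations* on the space of extensions of $\nu$ to $\mathfrak g$. The theorem then becomes a description of the image and kernel of one homomorphism into a vector space.

## 1. The theorem

Lie groups are finite-dimensional and second countable, over $\mathbb R$ or $\mathbb C$. In the complex case "smooth" means holomorphic. Let $G$ be a Lie group and $N$ a connected normal Lie subgroup. We do not assume that $G$ is connected or that $N$ is closed. The group $N$ carries its own Lie group topology.

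Stabilizers are denoted by subscripts, identity components by a superscript $0$, and annihilators in $\mathfrak g^*$ by $\perp$. The actions of $G$ and $\mathfrak g$ on $\mathfrak g^*$ and $\mathfrak n^*$ are
$$g\alpha=\alpha\circ\operatorname{Ad}_g^{-1},\qquad \xi\alpha=-\alpha\circ\operatorname{ad}_\xi .$$
Restriction $\mathfrak g^*\to\mathfrak n^*$ is equivariant. The Kirillov–Kostant–Souriau form on a coadjoint orbit is $\omega_\alpha(\xi\alpha,\eta\alpha)=\alpha([\xi,\eta])$.

Fix $\sigma\in\mathfrak g^*$ and put
$$\mathcal O=G\sigma,\qquad \nu=\sigma|_{\mathfrak n},\qquad \tau=\sigma|_{\mathfrak g_\nu},\qquad K=G_{\nu\tau}:=(G_\nu)_\tau ,$$
$$W=(\mathfrak n+\mathfrak g_\nu)^\perp,\qquad \mathcal A=\sigma+W,\qquad \mathcal A_\nu=\sigma+\mathfrak n^\perp .$$
Thus $\mathcal A_\nu$ is the space of all extensions of $\nu$ to $\mathfrak g$. As in [M], let $N_{\nu\nu}$ be the subgroup of $N$ fixing $\mathcal A_\nu$ pointwise. Let $N_\nu^{\rm fin}$ be the group generated by those $n\in N_\nu$ for which $(\operatorname{Ad}_n)^m\in\operatorname{Ad}(N_\nu^0)\subset GL(\mathfrak g)$ for some $m\ge1$.

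The group $G$ acts on the set of compatible pairs
$$X=\{(\mu,\lambda):\ \mu\in\mathfrak n^*,\ \lambda\in\mathfrak g_\mu^*,\ \mu=\lambda\text{ on }\mathfrak n\cap\mathfrak g_\mu\}$$
by composing both entries with $\operatorname{Ad}_g^{-1}$. A *bundle of reduced-group orbits* in the sense of [M] is exactly a $G$-orbit in $X$, with its homogeneous manifold structure. Let $P$ be the orbit of $(\nu,\tau)$. The stabilizer of this point is the closed subgroup $K$, and the projection $P\to G\nu$ has fibre $G_\nu\tau$ over $\nu$. Define the equivariant map
$$\Pi:\mathfrak g^*\to X,\qquad \Pi(\alpha)=(\mu,\alpha|_{\mathfrak g_\mu}),\quad\text{where }\mu=\alpha|_{\mathfrak n}.$$

**Theorem.**

**(a)** The orbits of $N_\nu^0$ in $\mathcal A_\nu$ are the cosets of $W$. In particular $\mathcal A=N_\nu^0\sigma\subset\mathcal O$.

**(b)** The map $\Pi:\mathcal O\to P$ is a $G$-equivariant, smooth, locally trivial bundle with fibre $\mathcal A$ and affine transition maps. The tower $\mathcal O\to P\to G\nu$ is equivariantly isomorphic to
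$$G\times_{G_\nu}(G_\nu/G_\sigma)\longrightarrow G\times_{G_\nu}(G_\nu/K)\longrightarrow G/G_\nu .$$
The assignment $\mathcal O\mapsto P$ is a bijection from coadjoint orbits to bundles of reduced-group orbits.

**(c)** The fibre $\mathcal A$ is an isotropic submanifold of $\mathcal O$, of dimension $\dim G\nu-\dim N\nu$.

**(d)** The groups $N_\nu^0$, $N_\nu^{\rm fin}$, $K^0$ and $K$ preserve $\mathcal A$ and act transitively on it.

**(e)** We have $N_\alpha=N_{\nu\nu}$ for every $\alpha\in\mathcal A_\nu$. The groups $N_{\nu\nu}$ and $N_{\nu\nu}^0$ are normal in $G_\nu$, and $N_\nu^0/N_{\nu\nu}^0\cong W$ as Lie groups.

This contains the main theorem of [M] (Theorem 18), together with its Propositions 6 and 17 and the statements (\*) and (\*\*) of its introduction.

## 2. Previous proofs, and what is new

Rawnsley [R] treated semidirect products with $N$ a vector group; see also Baguis [B]. The transitivity in (a) is a form of the Stages Hypothesis of Marsden, Misiołek, Ortega, Perlmutter and Ratiu [MMOPR], which Mykytyuk and Stepin proved in general [MS].

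Mykytyuk's proof of the full theorem [M, §§2.2, 2.4] begins with a symplectic dimension count, which gives $\mathfrak n_\nu\sigma=W$. Before the bundle is assembled, five separate arguments follow:

1. The action on $\mathfrak g_\nu/\ker(\nu|_{\mathfrak n_\nu})$ shows that $N_\nu^0$ preserves $\mathcal A$.
2. A family of additive characters $\chi_\xi$, $\xi\in\mathfrak g_\nu$, extends this to $N_\nu^{\rm fin}$.
3. Openness of all orbits and connectedness of $\mathcal A$ give transitivity.
4. The homotopy exact sequence identifies the stabilizer in $N_\nu^0$.
5. The factorization $K=N_\nu^0G_\sigma$ gives normality of $N_{\nu\nu}^0$ in $K$.

The inclusion $\mathcal A\subset\mathcal O$ has an older and shorter proof. In the orbit method it is the *Pukánszky condition* for $\mathfrak n+\mathfrak g_\nu$. It goes back to Pukánszky [P] and is used by Duflo [D]; these two attributions are from memory. The shortest proof I know combines $\mathfrak n_\nu\sigma=W$ with a check that the series for $\exp(y)\sigma$ stops after its linear term when $y\in\mathfrak n_\nu$. See Ziegler [Z1, Lemma A.1], and [Z2] for the resulting symplectic Mackey theory. Applied at every point of $\mathcal A$, that computation replaces arguments 1 and 3. It does not reach the other components of $N_\nu$. For the assertions covered by arguments 2, 4 and 5, I know of no earlier proof other than that of [M].

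**What is new** is a proof of the entire theorem in which one identity, (1) below, replaces both the series computation and the five arguments. The identity is mere linearity of the action, and it holds on all of $N_\nu$ at once. It defines a homomorphism $c$. Invariance and transitivity become the single equality $c(N_\nu^0)=W$, and the stabilizer becomes $\ker c$.

For the bare inclusion $\mathcal A\subset\mathcal O$ the saving over the series proof is small, since that proof is already short. The main gain is that the rest of the theorem comes with it. Part (e) also comes out stronger than in [M]:

- the full stabilizers coincide, not only their identity components;
- normality holds in $G_\nu$, not only in $K$;
- the quotient is identified as a Lie group, not only as a topological space.

The ingredients are elementary and have precedents. That $N$ fixes $\mathfrak n^\perp$ pointwise is standard; see [IZ, §2]. The characters $\chi_\xi$ of [M] are, up to sign, some of the coordinates of $c$. I also recall maps of the form $a\mapsto a\sigma-\sigma$ in Pukánszky's work on solvable groups. No result of the papers above is used in the proof.

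## 3. Proof of the theorem

We use only first-course Lie theory, in particular the following two facts.

**(F1)** A Lie homomorphism $c$ from a Lie group $L$ to a vector space satisfies $c(\exp y)=dc(y)$. Since exponentials generate $L^0$, it follows that $c(L^0)=dc(\mathfrak l)$.

**(F2)** A manifold with a smooth transitive action is the quotient of the group by a stabilizer. For closed Lie subgroups $S\subset H\subset G$, the map $G/S\to G/H$ is the locally trivial bundle $G\times_H(H/S)$.

**The translations.** Since $[\mathfrak n,\mathfrak g]\subset\mathfrak n$, the algebra $\mathfrak n$ acts by zero on $\mathfrak n^\perp$. Hence the connected group $N$ fixes $\mathfrak n^\perp$ pointwise. For $n\in N_\nu$ and $\alpha\in\mathcal A_\nu$ this gives $n(\alpha-\sigma)=\alpha-\sigma$, that is,
$$n\alpha=\alpha+c(n),\qquad\text{where }c(n):=n\sigma-\sigma\in\mathfrak n^\perp. \tag{1}$$
Translations compose by addition, so the smooth map $c:N_\nu\to\mathfrak n^\perp$ is a homomorphism. Its differential is $y\mapsto y\sigma$.

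**Proof of (a).** For $y\in\mathfrak n$ and $\xi\in\mathfrak g$ we have $(y\sigma)(\xi)=\nu([\xi,y])=-(\xi\nu)(y)$. So $\xi$ annihilates $\mathfrak n\sigma$ exactly when $\xi\in\mathfrak g_\nu$. In other words, $\mathfrak n\sigma=\mathfrak g_\nu^\perp$. Also $(y\sigma)|_{\mathfrak n}=y\nu$, which vanishes exactly when $y\in\mathfrak n_\nu$. By (F1),
$$c(N_\nu^0)=\mathfrak n_\nu\sigma=\mathfrak n\sigma\cap\mathfrak n^\perp=\mathfrak g_\nu^\perp\cap\mathfrak n^\perp=W. \tag{2}$$
Together, (1) and (2) give (a).

**Proof of (b).** The map $\Pi:\mathfrak g^*\to X$ is onto, because linear forms on two subspaces that agree on the intersection have a common extension. By definition $\Pi^{-1}(\nu,\tau)=\mathcal A$, which lies in $\mathcal O$ by (a). Equivariance gives $\Pi^{-1}(P)=\mathcal O$. As $\sigma$ is arbitrary, $\Pi$ induces a bijection on orbits.

The setwise stabilizer of the fibre $\mathcal A$ is the stabilizer $K$ of $(\nu,\tau)$. By (a), $K$ contains $N_\nu^0$ and is transitive on $\mathcal A$. Now apply (F2) to $G_\sigma\subset K\subset G_\nu$. The tower $\mathcal O\to P\to G\nu$ is $G/G_\sigma\to G/K\to G/G_\nu$, which is the displayed tower. Its first map is the bundle $G\times_K(K/G_\sigma)=G\times_K\mathcal A$, whose structure group $K$ acts on $\mathcal A$ by affine maps.

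**Proof of (c).** At $\alpha\in\mathcal A$ the tangent space to the fibre is $\mathfrak n_\nu\alpha$, by (a). For $y,y'\in\mathfrak n_\nu$ we have $\omega_\alpha(y\alpha,y'\alpha)=\nu([y,y'])=0$. Since $\mathfrak n\cap\mathfrak g_\nu=\mathfrak n_\nu$,
$$\dim W=\dim(\mathfrak g/\mathfrak g_\nu)-\dim(\mathfrak n/\mathfrak n_\nu)=\dim G\nu-\dim N\nu .$$

**Proof of (d).** All four groups contain $N_\nu^0$, and $K$ preserves $\mathcal A$. It remains to see that $N_\nu^{\rm fin}$ preserves $\mathcal A$. If $n\in N_\nu$ and $(\operatorname{Ad}_n)^m\in\operatorname{Ad}(N_\nu^0)$ with $m\ge1$, then $m\,c(n)=n^m\sigma-\sigma\in W$ by (2). Hence $c(n)\in W$, and $n\mathcal A=\mathcal A$.

**Proof of (e).** For $\alpha\in\mathcal A_\nu$ we have $N_\alpha\subset N_\nu$, so (1) gives $N_\alpha=\ker c=N_{\nu\nu}$. For $g\in G_\nu$ we get $gN_\sigma g^{-1}=N_{g\sigma}=N_\sigma$. So this group and its identity component are normal in $G_\nu$.

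By (2), choose a linear map $j:W\to\mathfrak n_\nu$ with $dc\circ j=\mathrm{id}$, and put $\varepsilon(w)=\exp j(w)$. Then $c(\varepsilon(w))=w$ by (F1). The continuous map $n\mapsto\varepsilon(c(n))^{-1}n$ sends $N_\nu^0$ onto $N_\nu^0\cap\ker c$. This subgroup is therefore connected. It contains $N_{\nu\nu}^0$, so it equals $N_{\nu\nu}^0$. Thus $c$ induces an isomorphism $N_\nu^0/N_{\nu\nu}^0\cong W$. ∎

## 4. The applications

The proof of the theorem is complete. This section derives the index formula and the necessary condition for integrality, which are the applications given in [M].

### 4.1. The index formula

The index $\operatorname{ind}\mathfrak g$ is the least dimension of a coadjoint stabilizer, and forms attaining it are called *regular*. Since $[\mathfrak g_\nu,\mathfrak n_\nu]\subset\mathfrak n_\nu\cap\ker\nu$, we may form the Lie algebra
$$\mathfrak b=\mathfrak g_\nu/(\mathfrak n_\nu\cap\ker\nu)$$
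and regard $\tau$ as an element of $\mathfrak b^*$. Put $\delta=1$ if $\nu|_{\mathfrak n_\nu}\neq0$, and $\delta=0$ otherwise.

**Corollary 1.** *For every $\sigma$,*
$$\dim\mathfrak g_\sigma=\operatorname{codim}_{\mathfrak n^*}G\nu+\dim\mathfrak b_\tau-\delta. \tag{3}$$
*If $\mathcal A_\nu$ contains a regular form, then*
$$\operatorname{ind}\mathfrak g=\operatorname{codim}_{\mathfrak n^*}G\nu+\operatorname{ind}\mathfrak b-\delta, \tag{4}$$
*and $\sigma$ is regular for $\mathfrak g$ if and only if $\tau$ is regular for $\mathfrak b$.*

*Proof.* By (b), $\dim\mathfrak g-\dim\mathfrak g_\sigma=\dim G\nu+\dim G_\nu\tau+\dim W$. Substituting
$$\dim G_\nu\tau=\dim\mathfrak b-\dim\mathfrak b_\tau,\qquad \dim W=\dim\mathfrak g-\dim\mathfrak n-\dim\mathfrak b+\delta$$
gives (3).

Let $\sigma$ run through $\mathcal A_\nu$. Then $\tau$ runs through all of $\mathfrak b^*$ if $\delta=0$, and through an affine hyperplane missing $0$ if $\delta=1$. The regular forms of $\mathfrak b$ are dense and stable under nonzero scalars, so in both cases some such $\tau$ is regular. Minimizing (3) over $\mathcal A_\nu$ gives the remaining claims. ∎

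Let $\operatorname{ind}(\mathfrak g,\mathfrak n)$ be the least codimension of a $G$-orbit in $\mathfrak n^*$. When $G\nu$ has maximal dimension, this is the first term on the right of (4). We then obtain the formula of Raïs [Ra] and Panasyuk [Pa], in the form of [M, Theorem 13].

The maximality hypothesis is not stated in that theorem, but it is needed. Let $\mathfrak g$ have basis $t,x,v,z$, with nonzero brackets $[t,x]=x$ and $[t,v]=v$. Take $\mathfrak n=\langle v,z\rangle$ and $\sigma=x^*+z^*$. Then $\sigma$ is regular and $\operatorname{ind}\mathfrak g=2$. The form $\nu=z^*$ is regular for the abelian algebra $\mathfrak n$, and $\mathfrak b=\mathfrak g/\langle v\rangle$. However,
$$\operatorname{ind}(\mathfrak g,\mathfrak n)+\operatorname{ind}\mathfrak b-\delta=1+1-1=1 .$$
Here $G\nu$ is a point, and (4) correctly gives $2+1-1=2$.

### 4.2. Characters and integrality

Let the ground field be $\mathbb R$. For $S=G_\sigma$ or $S=K$, let $S^\sharp$ be the set of unitary characters of $S$ with differential $2\pi i\,\sigma|_{\mathfrak s}$. The next statement is [M, Proposition 26] and the necessity assertion of [M, Proposition 27]. An explicit formula replaces the gluing of local primitives used there.

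**Corollary 2.** *Restriction $K^\sharp\to G_\sigma^\sharp$ is a bijection. If $\mathcal O$ is integral, so is the coadjoint orbit $G_\nu^0\tau$.*

*Proof.* Take $j$ and $\varepsilon$ from the proof of (e). The map $W\times G_\sigma\to K$, $(w,h)\mapsto\varepsilon(w)h$, is a diffeomorphism. Indeed, its inverse sends $k$ to $(w,\varepsilon(w)^{-1}k)$ with $w=k\sigma-\sigma$. Hence an extension $\chi\in K^\sharp$ of $\psi\in G_\sigma^\sharp$ must be given by
$$\chi(\varepsilon(w)h)=e^{2\pi i\,\sigma(j(w))}\,\psi(h).$$

Conversely, define a smooth function $\chi$ by this formula. Let $\theta$ be the left-invariant 1-form on $K$ equal to $\sigma|_{\mathfrak k}$ at the identity. It is bi-invariant because $K$ fixes $\tau$. Therefore $(ab)^*\theta=a^*\theta+b^*\theta$ for smooth maps $a,b$ into $K$. Also $\exp^*\theta=d(\sigma|_{\mathfrak k})$, because the left-trivialized derivative of $\exp$ at $y$ is $\int_0^1\operatorname{Ad}_{\exp(-ty)}\,dt$.

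These two identities give $d\chi=2\pi i\,\chi\,\theta$. Consequently $\chi(ab)\chi(a)^{-1}\chi(b)^{-1}$ is locally constant on $K\times K$. It equals $1$ on $G_\sigma\times G_\sigma$, which meets every component. So $\chi\in K^\sharp$.

For the last claim, restrict the bundle in (b) to $G_\nu^0\tau\subset P$. This gives an affine bundle $q:G_\nu^0\sigma\to G_\nu^0\tau$, which has a smooth section $s$ by a partition of unity. Let $\omega'$ be the symplectic form of $G_\nu^0\tau$. By the definition of the two forms, $q^*\omega'$ is the restriction of $\omega$. Thus $\omega'=s^*\omega$, which is integral if $\omega$ is. ∎
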